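# Which Experiment Gives the Shortest Valid Confidence Interval When Units Come in Pairs or Small Strata?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paired experiments are precise, but their pair-clustered standard errors are too large when treatment effects vary across pairs. We derive the shortest asymptotic length of a valid confidence interval for the average treatment effect of a fixed population made of small strata. The bound holds over all designs, including fully adaptive ones, and over all analyses. A single experiment attains it in every population. Stratified designs that fix the number of treated units per stratum are inadmissible. Assigning a vanishing share of strata by coin flips gives intervals that are asymptotically never longer and sometimes shorter, for pairs by an unbounded factor.

---

This paper finds the experiment that gives the shortest valid confidence interval for the average treatment effect (ATE) when units come in pairs or small strata. It also shows that the usual paired and stratified designs can always be improved upon.

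De Chaisemartin and Ramirez-Cuellar (2024) show that standard errors in paired experiments should be clustered by pair. The pair-clustered variance estimator (PCVE) is valid, but it counts differences in treatment effects across pairs as noise. Larger strata avoid this bias at the cost of worse balance. Those authors ask whether a less biased variance estimator can restore power, and whether other designs may be preferable to pairing. Both questions are parts of one problem: choosing the design, the estimator and the standard error together, so that the interval is valid and as short as possible.

We solve that problem. With $P$ strata, the shortest 95% interval has half-length $1.96\sqrt{(\mathcal E-\mathcal H)/P}$ to first order. Here $\mathcal E$ is the value of an optimal design problem for a single stratum. $\mathcal H$ is the amount of effect heterogeneity across strata that an experiment can prove to exist. The bound covers researchers who use covariates in any way, or who assign units one at a time after seeing earlier outcomes. Outcomes in a stratum may be related in any way. A two-stage experiment attains the bound in all populations at once, and has correct coverage at every sample size.

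We then turn to the designs used in practice. Take any stratified design that rules out some assignment within a stratum, as pairing rules out treating both units. Assign about $\sqrt P$ of its strata by coin flips instead. The new design has a valid interval that is asymptotically no longer than any valid interval for the original design, and strictly shorter in some populations. For pairs, we give a simple version with a closed-form standard error. It is optimal among all experiments when units are conditionally i.i.d. within pairs and effects vary only across pairs.

Two populations with binary outcomes convey the intuition. In the first, the two units of each pair are identical. The treatment moves them from 0 to 1 in half of the pairs, and from 1 to 0 in the other half, so the paired estimator has no error. In the second, the treatment has no effect, and each pair contains a 0 and a 1, so the estimator is noisy. A paired experiment produces the same kind of data in both populations, and must therefore report a wide interval in both. Treating both units of a few pairs tells the populations apart. A few pairs suffice, because a variance only has to be estimated consistently.

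Our optimality results are first-order results, for many strata and bounded outcomes. They do not say what is best with very few pairs.

### Related literature

Whether to pair is an old debate. Klar and Donner (1997) and Athey and Imbens (2017) favor larger strata because variances are easier to estimate there. Imai, King and Nall (2009) favor pairs, and Bai (2022) shows that a paired design has the lowest mean-squared error among stratified designs. Imai (2008) derives the bias of the usual paired variance estimator. Fogarty (2018) points out that this bias can cancel the gain from pairing. We show that, to first order, one need not choose between the two advantages.

Several papers improve the variance estimator for a given design and point estimator. Abadie and Imbens (2008), Fogarty (2018), Bai, Romano and Shaikh (2022) and Bai et al. (2026) use covariates to do so. Harshaw, Middleton and Sävje (2021) and Klosin and Roth (2026) study admissible quadratic variance estimators. Robins (1988), Aronow, Green and Lee (2014) and Gao, Ge and Qian (2024) give sharp variance bounds under complete randomization, and $\mathcal H$ is the analogue of their coupling bounds. We also optimize over the design and the point estimator, and our lower bound applies to intervals of any form.

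The closest result over all designs is by Armstrong (2022). He shows that the variance targeted by Hahn, Hirano and Karlan (2011) cannot be improved by any adaptive design; see also Li and Simchi-Levi (2026). His units are i.i.d. and his target is a superpopulation mean. Our units are dependent within strata. Our target is the ATE of the experimental units, so the estimation error depends on features of the population that no data identify.

We borrow several ideas. Lemma A.4 is a version of Elfving's (1952) duality, applied to the missing-data operator of Robins, Rotnitzky and Zhao (1994). The lower bound uses local alternatives, following Le Cam and Hájek. Letting a pilot fix the length of an interval goes back to Stein (1945), and maximizing over a confidence set for a nuisance parameter to Berger and Boos (1994). Fuller (1970) modifies one-per-stratum surveys to make their variance estimable, and Balaam (1968) adds same-treatment sequences to crossover trials.

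Section 1 contains the main results. Section 2 gives a numerical illustration, Section 3 discusses extensions, and Section 4 concludes. Proofs are in the Appendix.

## 1. Theoretical Results

### 1.1 Setup

There are $P$ strata of $G$ units, with $G$ fixed. A unit is a unit of randomization, such as a village. Stratum $p$ has covariates $x_p\in[0,1]^k$, with $k\ge0$, which may list the covariates of its units. Its unit $g$ has potential outcomes $y_{gp}(0),y_{gp}(1)\in[0,1]$. The covariates and potential outcomes of stratum $p$ form its *type* $\xi_p\in\Xi=[0,1]^{k+2G}$. Types are fixed, and $F_P$ is their empirical distribution. Let

$$\delta(\xi)=\frac1G\sum_{g=1}^G[y_g(1)-y_g(0)],\qquad \tau_p=\delta(\xi_p),\qquad \tau=\frac1P\sum_{p=1}^P\tau_p .$$

The parameter of interest is the ATE $\tau$.

An *experiment* specifies, for each $P$, a procedure of the following form. The researcher sees all covariates and draws a random seed. She then repeatedly picks an unassigned unit from any stratum, assigns it to treatment or control, and sees its outcome. Each choice may be any measurable function of the seed and of what she has seen. Once all units are assigned, she reports an interval $CI$, which we may intersect with $[-1,1]$. The *data* consist of the seed and everything observed. Pairing, stratification, rerandomization and response-adaptive designs are all special cases.

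Fix $\alpha\in(0,1)$, and let $z=\Phi^{-1}(1-\alpha/2)$. An experiment is *valid* if

$$\liminf_{P\to\infty}\ \inf_{\xi_1,\dots,\xi_P}\mathbb P(\tau\in CI)\ge1-\alpha .$$

For a distribution $F$ on $\Xi$, we measure the length of its interval by

$$L(F)=\sup_{F_P\to F}\ \limsup\left(\frac{\sqrt P\,\mathbb E|CI|}{2z}\right)^2 .$$

The supremum is over sequences of populations whose number of strata diverges and whose empirical distributions converge weakly to $F$. If $CI=\widehat\tau\pm z\sqrt{\widehat v/P}$, where $\widehat v$ is bounded and converges in probability to $v$ along those sequences, then $L(F)=v$. Widening an interval by $o(P^{-1/2})$ does not change $L$, and we use such a widening to handle populations with vanishing variances. The order of the strata does not affect $F_P$, so prior information about them belongs in $x_p$. Section 3 considers populations whose order is informative.

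Let $W_p\in\{0,1\}^G$ be the *pattern* of treatments in stratum $p$. Pattern $w$ reveals $\xi(w)=(x,y_1(w_1),\dots,y_G(w_G))$. Let $F^w$ be the distribution of $\xi(w)$ under $F$. For a set of patterns $A$, let

$$\mathcal H_A(F)=\min\{\mathbb V_Q(\delta):\ Q^w=F^w\text{ for all }w\in A\},$$

where $Q$ ranges over distributions on $\Xi$. The minimum exists by compactness. We write $\mathcal H(F)$ when $A=\{0,1\}^G$.

Finally, a *rule* is a procedure of the above form for a single stratum, which reports a bounded number $\psi$ instead of an interval. We require that $\mathbb E_\xi(\psi)=\delta(\xi)$ for every type $\xi$, and that $v_\psi(\xi)=\mathbb V_\xi(\psi)$ be continuous in $\xi$. For instance, treating one unit of a pair at random and reporting the difference in outcomes is a rule. Let $\mathbb V_F(\psi)$ be the variance of $\psi$ when the type is drawn from $F$, and let

$$\mathcal E(F)=\inf_{\psi}\mathbb V_F(\psi),\qquad \mathcal V(F)=\mathcal E(F)-\mathcal H(F).$$

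### 1.2 The Shortest Valid Interval

**Theorem 1.1.**

1. *Every valid experiment has $L(F)\ge\mathcal V(F)$ for every $F$.*
2. *There is an experiment with $L(F)=\mathcal V(F)$ for every $F$, whose interval contains $\tau$ with probability at least $1-\alpha$ for every $P$ and every population.*

*Proof.* See Appendices B and C.

Point 1 places no condition on $F$. It does not require the interval to be built on an unbiased, regular or asymptotically normal estimator. Point 2 shows that one experiment is best in all populations at once.

The bound has a simple reading. If $Q^w=F^w$ for all $w$, any rule has the same distribution under $Q$ and $F$ (Lemma A.1). The law of total variance then gives

$$\max_{Q:\,Q^w=F^w\ \forall w}\int v_\psi\,dQ=\mathbb V_F(\psi)-\mathcal H(F).\tag{1}$$

Thus, $\mathcal V(F)$ is the lowest worst-case variance obtainable by applying one rule independently to each stratum. The worst case is over populations that no experiment can distinguish from $F$. Point 1 says that bias, dependence across strata and further adaptation bring no gain.

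The experiment in Point 2 follows that reading. It assigns $\lceil\sqrt P\rceil$ random strata by coin flips, and uses them to form a confidence set for $F_P$. It then picks a rule whose worst-case variance over that set is small, applies it to the other strata, and reports that worst-case variance.

If $F$ has full support on a finite grid, $\mathcal E(F)$ is the value of the finite-dimensional concave program in Lemma A.4. If $G=1$ and there are no covariates, $\mathcal E(F)$ is the variance under the Neyman allocation, and $\mathcal H(F)$ is the heterogeneity bound of Aronow, Green and Lee (2014).

### 1.3 Should One Stratify Exactly?

The optimal experiment is sequential, which is often impractical. We now show that the usual designs are dominated even if all treatments must be assigned at once.

**Assumption 1 (Stratified assignment).** *The patterns $W_1,\dots,W_P$ are drawn independently from a distribution $\pi$ on $\{0,1\}^G$, with support $A$. Under $\pi$, each unit is treated with a probability strictly between 0 and 1.*

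Let $\mathcal E_\pi(F)$ be the infimum of $\mathbb V_F(\psi)$ over rules that draw their pattern from $\pi$ before observing anything.

**Theorem 1.2.** *Let $\pi$ be as in Assumption 1.*

1. *Every valid experiment satisfying Assumption 1 has $L(F)\ge\mathcal E_\pi(F)-\mathcal H_A(F)$ for every $F$.*
2. *Suppose instead that the units of $\lceil\sqrt P\rceil$ random strata are assigned by independent fair coins, while the other strata follow $\pi$. This design has a valid interval with $L(F)\le\mathcal E_\pi(F)-\mathcal H(F)$ for every $F$.*
3. *$\mathcal H(F)\ge\mathcal H_A(F)$ for every $F$. The inequality is strict for some $F$ if and only if $A\ne\{0,1\}^G$.*
4. *Suppose $\pi$ always treats $G/2$ units, each with probability $1/2$. Then for some $F$, the bound in Point 1 is positive and the bound in Point 2 is zero.*

*Proof.* See Appendices B, C and D.

Points 1 to 3 show that a stratified design that rules out even one pattern is inadmissible for the criterion $L$. No analysis can repair this, since Point 1 covers all valid intervals, including those using regression adjustment or pairs of pairs matched on $x_p$. Point 4 shows that the loss can be unbounded, for strata of four or ten as well as for pairs.

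The two terms of the bound depend on the design in different ways. Precision depends on how often each pattern is used. Provable heterogeneity depends only on which patterns are used many times. A vanishing share of strata is therefore enough to maximize the second term without affecting the first.

### 1.4 A Simple Experiment for Pairs

Let $G=2$. Choose $m\ge1$ pairs at random and treat both of their units. Choose $m$ other pairs and treat neither unit. Randomize within the remaining $P'=P-2m\ge2$ pairs as usual, and let $q=P'/P$.

Let $\widehat\tau$ and $\widehat s^2$ be the sample mean and sample variance of the treated-minus-control differences in those $P'$ pairs. Then $\widehat\tau$ is the treatment coefficient in the unit-level regression with pair fixed effects, and $\widehat s^2/P'$ is the degrees-of-freedom-corrected PCVE computed on those pairs. Let $\widehat d^2$ be the average squared difference between the two outcomes in the $2m$ other pairs. Define

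$$\widehat{\mathbb V}=\frac{q\,\widehat d^2+(1-q)\,\widehat s^2}{P'},\qquad \widetilde{\mathbb V}=\min\left(\widehat{\mathbb V},\frac{\widehat s^2}{P'}\right).$$

Let $\Delta(d)=y_1(d)-y_2(d)$, $a=[\Delta(1)+\Delta(0)]/2$, and $\tau_{gp}=y_{gp}(1)-y_{gp}(0)$.

**Lemma 1.3.**

1. *$\mathbb E(\widehat\tau)=\tau$, and*
$$\mathbb E(\widehat{\mathbb V})=\mathbb V(\widehat\tau)+\frac1{4P^2}\sum_{p=1}^P(\tau_{1p}-\tau_{2p})^2 .$$
2. *If $m\to\infty$ and $m/P\to0$, there is a sequence $\eta_P\to0$ such that $\widehat\tau\pm\big(z\widetilde{\mathbb V}^{1/2}+\eta_P/\sqrt P\big)$ is valid, and*
$$L(F)=\min\left\{\tfrac12\mathbb E_F[\Delta(1)^2+\Delta(0)^2],\ \mathbb E_F(a^2)+\mathbb V_F(\delta)\right\}.$$

*Proof.* See Appendix E.

Point 1 shows that heterogeneity across pairs does not bias $\widehat{\mathbb V}$. The second term of the minimum in Point 2 is the value of $L$ for the pair-clustered interval in the exactly paired design. Hence, the new interval is asymptotically never longer than that one.

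**Assumption 2 (Pair-level effects).** *Under $F$, an unobserved pair-level variable $\theta$ determines $x$ and an effect $\tau(\theta)$. Given $\theta$, $y_1(0)$ and $y_2(0)$ are i.i.d. with variance $\sigma^2(\theta)$, and $y_g(1)=y_g(0)+\tau(\theta)$.*

**Corollary 1.4.** *Suppose $G=2$ and $F$ satisfies Assumption 2.*

1. *$\mathcal V(F)=2\mathbb E[\sigma^2(\theta)]$, and the experiment in Point 2 of Lemma 1.3 attains that bound.*
2. *Suppose also that there are no covariates and that $y_1(1)-y_2(0)$ is symmetrically distributed. Then every valid interval in the exactly paired design has $L(F)\ge2\mathbb E[\sigma^2(\theta)]+\mathbb V[\tau(\theta)]$, with equality for the pair-clustered interval.*

*Proof.* See Appendix E.

Assumption 2 is needed only for optimality, not for validity. When $\tau(\theta)$ is constant, Point 1 implies that pairing and clustering by pair is optimal among all experiments. In the populations of Point 2, clustering by pair remains the best analysis of a paired experiment when effects vary, but exact pairing is no longer the best design.

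## 2. Numerical Illustration

In finite samples, setting pairs aside has a cost. Suppose effects are constant within pairs. Let $\gamma$ be the ratio of $\frac1{P-1}\sum_p(\tau_p-\tau)^2$ to $\frac1P\sum_pa_p^2$. By the formulas in Appendix E, $\mathbb E(\widehat{\mathbb V})$ divided by the expected PCVE of the exactly paired design equals $[1+(1-q)\gamma]/[q(1+\gamma)]$. Table 1 evaluates that ratio.

**Table 1. Expected variance estimate, relative to exact pairing**

| $P$ | $2m$ | $\gamma=0$ | $\gamma=0.5$ | $\gamma=1$ | $\gamma=3$ |
|---|---|---|---|---|---|
| 40 | 10 | 1.33 | 1.00 | 0.83 | 0.58 |
| 100 | 20 | 1.25 | 0.92 | 0.75 | 0.50 |
| 400 | 20 | 1.05 | 0.72 | 0.55 | 0.30 |

The table ignores the fact that $\widehat d^2$ is noisier than $\widehat s^2$. With a few dozen pairs, the change of design is therefore attractive only if effects vary strongly across pairs.

## 3. Extensions

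Units may be clusters of unequal sizes. Suppose each cluster has at most $\bar n$ observations. Put the rescaled cluster sizes in $x_p$, and let $y_{gp}(d)$ be the cluster total divided by $\bar n$. The observation-level ATE is then a known multiple of $\tau$. One can also let each cluster reveal the whole vector of its observations, padded with zeros. Theorem 1.1 and Points 1 and 2 of Theorem 1.2 still hold. Their proofs only use that $\Xi$ is a cube, that $\delta$ is linear, and that each assignment reveals a fixed set of coordinates.

Strata need not be given in advance either. Suppose $n$ units are arranged in a sequence, for instance along a road, each with its covariates and potential outcomes. Let $\mu$ be the distribution of a stationary sequence of units, and let $\mu_G$ be the distribution of $G$ consecutive units under $\mu$. Say that populations converge to $\mu$ if, for every $G$, the empirical distribution of their windows of $G$ consecutive units converges to $\mu_G$. Define validity and $L(\mu)$ as before, with $n$ in place of $P$.

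**Theorem 3.1.** *For every stationary $\mu$,*

$$\inf_{\text{valid experiments}}L(\mu)=\lim_{G\to\infty}G\,\mathcal V(\mu_G)=\inf_{G\ge1}G\,\mathcal V(\mu_G).$$

*Proof.* See Appendix F.

No mixing condition is imposed. Whatever the dependence between units, experiments that cut the population into strata of bounded size come arbitrarily close to the best possible length.

## 4. Conclusion

The shortest valid interval for the ATE of a population of small strata is governed by two quantities: the lowest variance of an unbiased rule for one stratum, and the effect heterogeneity that data can certify. Exactly stratified designs certify less heterogeneity than they could, because they never use some treatment patterns. Using those patterns in a vanishing share of strata removes that loss at no first-order cost. Researchers with many pairs who expect effects to vary across them should consider giving both units the same treatment in a few pairs.

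---

# Appendix

## A. Auxiliary Lemmas

Throughout, $N$ is a standard normal variable.

**Lemma A.1.** *Suppose the types are i.i.d. draws from $Q$, independent of the seed.*

1. *If an experiment or a rule only uses patterns in $A$, the distribution of its data depends on $Q$ only through $(Q^w)_{w\in A}$.*
2. *Suppose $Q$ has finite support. Given the data at any step, the types are independent, and $\xi_p$ follows $Q$ conditioned on its observed coordinates.*

*Proof.* Fix the seed and a sequence of choices of units and treatments. The event that the researcher makes those choices is determined by the covariates and by the outcomes those choices reveal. Point 1 follows by summing over sequences, and Point 2 by Bayes' rule. **QED.**

The next lemma is the standard bound from Lindeberg's replacement argument.

**Lemma A.2.** *Let $U_1,\dots,U_P$ be independent and centered, with $|U_p|\le B$ and $\sigma^2=\frac1P\sum_p\mathbb V(U_p)$. For every bounded $f$ with three bounded continuous derivatives,*

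$$\Big|\mathbb Ef\Big(P^{-1/2}\sum_pU_p\Big)-\mathbb Ef(\sigma N)\Big|\le\|f'''\|_\infty B^3/\sqrt P .$$

We apply it to functions $f$ with values in $[0,1]$ that equal 1 on an interval and vanish at distance more than $\eta$ from it. Their derivatives can be bounded in terms of $\eta$ alone.

**Lemma A.3.** *Suppose $\sqrt P(\widehat\tau-\tau)=P^{-1/2}\sum_pU_p+o_p(1)$. Suppose that, given some $\sigma$-field, the $U_p$ are independent, centered and bounded by $2P^{1/12}$ for large $P$, with average variance $\sigma^2$. Suppose $\sigma^2\le\widehat v+o_p(1)$, where $0\le\widehat v\le\bar v$ for a constant $\bar v$, and both $o_p(1)$ terms are uniform over populations. Then for some $\eta_P\to0$, the interval $\widehat\tau\pm(z\sqrt{\widehat v}+\eta_P)/\sqrt P$ has coverage at least $1-\alpha$ for every $P$ and every population.*

*Proof.* Fix $\eta>0$. By Lemma A.2, the conditional probability that $|P^{-1/2}\sum_pU_p|\le z\sigma+\eta/2$ is at least that of $|\sigma N|\le z\sigma+\eta/4$, minus $o(1)$. With probability tending to one, $\sigma^2\le\bar v+1$. Hence, with $\eta$ in place of $\eta_P$, coverage is uniformly at least

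$$2\Phi\Big(z+\frac{\eta}{4\sqrt{\bar v+1}}\Big)-1-o(1).$$

This exceeds $1-\alpha$ for large $P$. Let $\eta_P\to0$ slowly enough, and take $\eta_P$ large for the finitely many remaining $P$. **QED.**

Now let $Q$ have full support on the grid $\Xi_r=\{0,1/r,\dots,1\}^{k+2G}$, and let $\bar\delta=\delta-\mathbb E_Q\delta$. A *tree* is a nonrandomized, possibly sequential, way of assigning one stratum whose type is in $\Xi_r$. There are finitely many trees, and each fixed pattern is one. Let $\Pi_t$ be the conditional expectation under $Q$ given what tree $t$ observes, and let $\|\cdot\|$ be the norm of $L^2(Q)$.

**Lemma A.4.** *There are a function $u$ with $\mathbb E_Qu=0$ and a distribution $\lambda$ on trees such that, with $e=\mathbb E_Q(\bar\delta u)$,*

$$\sum_t\lambda_t\Pi_tu=\bar\delta,\qquad \sum_t\lambda_t\|\Pi_tu\|^2=e.\tag{2}$$

*One can require either that $\max_t\|\Pi_tu\|^2=e$, or that $\lambda$ be a given $\pi$ as in Assumption 1.*

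*Proof.* The $\Pi_t$ are orthogonal projections on the mean-zero functions, so the first equation in (2) implies the second. Let $\mathcal S$ be the sum of their ranges. It contains $\bar\delta$, because each $y_g(d)$ is observed by some tree. On $\mathcal S$, $\max_t\|\Pi_tu\|$ is a norm. Therefore, the concave function

$$2\mathbb E_Q(\bar\delta u)-\max_t\|\Pi_tu\|^2$$

has a maximizer on $\mathcal S$. The subdifferential of a finite maximum of smooth convex functions is the convex hull of the active gradients. Hence, the first-order condition is $\bar\delta=\sum_t\lambda_t\Pi_tu$, with $\lambda$ supported on trees that maximize $\|\Pi_tu\|$. This proves the first version.

For the second, $\sum_w\pi_w\Pi_w$ is invertible on the sum of the ranges of $(\Pi_w)_{w\in A}$. That space contains $\bar\delta$ by Assumption 1. **QED.**

In the first version, $e=\mathcal E(Q)$. Indeed, the rule built in Step 2 below has variance $e$ under $Q$. Conversely, any rule satisfies $e=\mathbb E[(\psi-\mathbb E_Q\delta)\,\mathbb E(u\mid\text{data})]\le\sqrt{\mathbb V_Q(\psi)\,e}$.

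## B. Proof of Point 1 of Theorems 1.1 and 1.2

We prove both bounds together. For Theorem 1.1, let $A=\{0,1\}^G$ and use the first version of Lemma A.4. For Theorem 1.2, use the second version, and read $\mathcal E_\pi$ for $\mathcal E$. Take a valid experiment and $\ell>0$ with $L(F)<\ell^2$. We show that $\ell^2\ge\mathcal E(F)-\mathcal H_A(F)$.

**Step 1: reduction to a grid.** There is an open neighborhood $\mathcal N$ of $F$ such that, for all large $P$,

$$\sqrt P\,\mathbb E|CI|\le2z\ell\quad\text{whenever }F_P\in\mathcal N.\tag{3}$$

Otherwise, some sequence of populations converging to $F$ would contradict $L(F)<\ell^2$.

To *round* a type, move each coordinate independently to one of the two nearest points of $\{0,1/r,\dots,1\}$, with probabilities that preserve its mean. For a distribution $D$ on $\Xi$, let $D_r$ put weight $1-1/r$ on the distribution of a rounded draw from $D$, and weight $1/r$ on the uniform distribution on $\Xi_r$. Then $D_r\to D$ as $r\to\infty$.

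Let $Q^*$ attain $\mathcal H_A(F)$. Fix $r$ large enough that $F_r\in\mathcal N$, and let $Q=Q^*_r$. Both $Q$ and $F_r$ have full support on $\Xi_r$. Rounding acts coordinate by coordinate, so $Q^w=F_r^w$ for $w\in A$. Let $u$, $\lambda$ and $e$ be given by Lemma A.4.

**Step 2: a lower bound on $e$.** Consider the following procedure for one stratum. Round each covariate and outcome when it is observed. Follow a tree $t$ drawn from $\lambda$ on the rounded values, and report $\psi=\mathbb E_Q\delta+\Pi_tu$.

By (2), the mean of $\psi$ given the rounded type $\tilde\xi$ is $\delta(\tilde\xi)$. As $\delta$ is linear, $\mathbb E_\xi\psi=\delta(\xi)$. The rounding probabilities are continuous in $\xi$, so $\psi$ is a rule.

By (2), $\mathbb E(\psi-\mathbb E_Q\delta)^2=e$ if $\tilde\xi$ is drawn from $Q$. By Lemma A.1, the same holds if it is drawn from $F_r$. Since $F_r$ puts weight $1-1/r$ on rounded draws from $F$,

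$$e\ge(1-1/r)\,\mathcal E(F).\tag{4}$$

**Step 3: a prior on populations.** Let $s=u-\bar\delta$ and $K=P^{1/8}$. For $|h|\le K$, define

$$Q_h=Q+\frac h{\sqrt P}\,sQ,\qquad F_h=F_r+\frac h{\sqrt P}\,sQ .$$

For large $P$ these are probability distributions, and $Q_h^w=F_h^w$ for $w\in A$. Fix $\kappa>0$. Draw $h$ from the centered normal distribution with variance $\kappa^2$, conditioned on $|h|\le K$. Then draw the types i.i.d. from $Q_h$ and run the experiment. Let $\mathbb P^*$ be the resulting probability, and let $\mathbb P_0$ be the probability when $h=0$.

Validity holds uniformly over populations, so

$$\mathbb P^*(\tau\in CI)\ge1-\alpha-o(1).\tag{5}$$

By Lemma A.1, $|CI|$ has the same distribution if the types are drawn from $F_h$. In that case $F_P\in\mathcal N$ except with exponentially small probability, uniformly in $|h|\le K$, by Hoeffding's inequality. As $|CI|\le2$, (3) gives

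$$\sqrt P\,\mathbb E^*|CI|\le2z\ell+o(1).\tag{6}$$

**Step 4: the posterior distribution of $\tau$.** Let $\mathbb E_p$, $\mathbb V_p$ and $\mathrm{Cov}_p$ denote moments under $Q$ conditioned on the observed coordinates of $\xi_p$. Define

$$S=\frac1{\sqrt P}\sum_p\mathbb E_ps,\qquad M=\frac1{\sqrt P}\sum_p\mathbb E_p\bar\delta,$$

$$J=\frac1P\sum_p(\mathbb E_ps)^2,\qquad C=\frac1P\sum_p\mathrm{Cov}_p(\bar\delta,s),\qquad R=\frac1P\sum_p\mathbb V_p(\bar\delta).$$

By Point 2 of Lemma A.1, the likelihood ratio of the data under $Q_h$ relative to $Q$ is

$$\Lambda_h=\prod_p\Big(1+\frac{h\,\mathbb E_ps}{\sqrt P}\Big)=\exp\Big(hS-\frac{h^2J}2+O(P^{-1/8})\Big),\tag{7}$$

uniformly in the data and in $|h|\le K$.

Under $\mathbb P_0$, $\Lambda_h$ and $S$ are the conditional expectations, given the data, of $\prod_p(1+hs(\xi_p)/\sqrt P)$ and $P^{-1/2}\sum_ps(\xi_p)$. By Jensen's inequality, $\mathbb E_0\Lambda_h^2\le\exp(h^2\|s\|^2)$ and $\mathbb E_0S^2\le\|s\|^2$. By the Cauchy–Schwarz inequality and dominated convergence over $h$, data events with vanishing $\mathbb P_0$-probability have vanishing $\mathbb P^*$-probability. In particular, $S=O_p(1)$ under $\mathbb P^*$.

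Let $J_\kappa=J+\kappa^{-2}$. The normal distribution with mean $S/J_\kappa$ and variance $1/J_\kappa\le\kappa^2$ puts mass $o_p(1)$ outside $[-K,K]$. By (7), the posterior of $h$ is therefore within $o_p(1)$ of it in total variation.

Let $T=\sqrt P(\tau-\mathbb E_Q\delta)=P^{-1/2}\sum_p\bar\delta(\xi_p)$. Given $h$ and the data, the $\bar\delta(\xi_p)$ are independent and bounded, with means

$$\mathbb E_p\bar\delta+\frac h{\sqrt P}\,\frac{\mathrm{Cov}_p(\bar\delta,s)}{1+h\,\mathbb E_ps/\sqrt P}.$$

Thus, $T$ has conditional mean $M+hC+O(K^2/\sqrt P)$ and conditional variance $R+O(K/\sqrt P)$. Apply Lemma A.2, and integrate over the posterior of $h$. For each $\eta>0$, uniformly over the functions $f$ described after that lemma,

$$\mathbb E^*[f(T)\mid\text{data}]=\mathbb E_N f\big(M+CS/J_\kappa+\sqrt\Sigma\,N\big)+o_p(1),\qquad \Sigma=R+\frac{C^2}{J_\kappa},\tag{8}$$

where $\mathbb E_N$ integrates over $N$ only.

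**Step 5: no design makes $\Sigma$ small.** Since $C^2/J_\kappa\ge2C-J_\kappa$ and $u=s+\bar\delta$,

$$\Sigma+\kappa^{-2}\ge R+2C-J=\frac1P\sum_p\mathbb E_p(2\bar\delta u-\bar\delta^2)-\frac1P\sum_p(\mathbb E_pu)^2.\tag{9}$$

Under $\mathbb P_0$, the first average is the conditional expectation, given the data, of an average of bounded i.i.d. variables. It therefore converges in mean square to $2e-\mathbb V_Q(\delta)$. We claim that, under $\mathbb P_0$,

$$\frac1P\sum_p(\mathbb E_pu)^2\le e+o_p(1).\tag{10}$$

Under Assumption 1, this follows from (2) and the law of large numbers.

For an arbitrary experiment, define a function $\phi$ of what has been observed in one stratum, denoted $o$, by backward induction. If all units are assigned, let $\phi(o)=[\mathbb E_Q(u\mid o)]^2$. Otherwise, let $\phi(o)$ be the maximum, over the next unit and its treatment, of the conditional expectation of $\phi$ once that unit's outcome is seen. Backward induction optimizes over trees, so

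$$\mathbb E_Q\phi(x)=\max_t\|\Pi_tu\|^2=e.$$

By Point 2 of Lemma A.1, the sum of $\phi$ over strata is a supermartingale along the $GP$ steps of the experiment, in whichever order strata are visited. Its increments are bounded. By the Doob decomposition, its final value is at most its initial value plus $O_p(\sqrt P)$. The initial value is $\sum_p\phi(x_p)=Pe+O_p(\sqrt P)$, and the final value is $\sum_p(\mathbb E_pu)^2$. This proves (10).

Combining (9) and (10), under $\mathbb P_0$ and hence under $\mathbb P^*$,

$$\Sigma\ge e-\mathbb V_Q(\delta)-\kappa^{-2}-o_p(1).\tag{11}$$

**Step 6: conclusion.** Suppose $b>0$ satisfies $b^2<e-\mathbb V_Q(\delta)-\kappa^{-2}$. A normal distribution with variance at least $b^2$ gives an interval of half-length $c$ probability at most $2\Phi(c/b)-1$. By (8) and (11),

$$\mathbb P^*(\tau\in CI\mid\text{data})\le2\Phi\Big(\frac{\sqrt P|CI|/2+\eta}b\Big)-1+o_p(1).$$

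The leading term is concave and increasing in $|CI|$. Taking expectations, and using Jensen's inequality, (5) and (6),

$$1-\alpha\le2\Phi\Big(\frac{z\ell+\eta}b\Big)-1 .$$

As $\eta$ is arbitrary, $\ell\ge b$. As $b$ and $\kappa$ are arbitrary, $\ell^2\ge e-\mathbb V_Q(\delta)$, which is trivial if the right side is not positive. By (4),

$$\ell^2\ge(1-1/r)\,\mathcal E(F)-\mathbb V_{Q^*_r}(\delta).$$

Letting $r\to\infty$ proves the result. **QED.**

## C. Proof of Point 2 of Theorems 1.1 and 1.2

For Theorem 1.1, consider all rules. For Theorem 1.2, consider only rules that draw their pattern from $\pi$, and read $\mathcal E_\pi$ for $\mathcal E$. Both classes contain a Horvitz–Thompson rule.

The continuous functions on $\Xi$ form a separable space for the supremum norm. Hence, there are rules $\psi_1,\psi_2,\dots$ whose variance functions are dense among those of the class. Let $j_P\to\infty$ so slowly that $\psi_1,\dots,\psi_{j_P}$ are bounded by $P^{1/12}$ for large $P$.

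**The experiment.** Draw $m=\lceil\sqrt P\rceil$ pilot strata without replacement, and assign their units by independent fair coins. Let $\widehat F^w$ put mass $2^G/m$ on $\xi_p(w)$ for each pilot stratum with $W_p=w$.

Enumerate the monomials $f_1,f_2,\dots$ on $[0,1]^{k+G}$, and let $\rho(\nu,\nu')=\sum_j2^{-j}|\int f_j\,d(\nu-\nu')|$. This distance metrizes weak convergence of distributions on that cube. Each $\int f_j\,d\widehat F^w$ is unbiased for $\int f_j\,dF_P^w$, with variance at most $2^G/m$. By Markov's inequality,

$$\mathcal C=\{Q:\ \rho(Q^w,\widehat F^w)\le m^{-1/4}\text{ for all }w\}$$

contains $F_P$ with probability tending to one, uniformly over populations. If $\mathcal C$ is empty, replace it by the set of all distributions on $\Xi$. Let

$$\widehat v=\min_{j\le j_P}\ \max_{Q\in\mathcal C}\int v_{\psi_j}\,dQ .$$

Apply the first minimizing rule independently to each remaining stratum. For Theorem 1.2, all rules use the same pattern distribution, so treatments can be drawn in advance and the pilot affects only the analysis.

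In pilot strata, estimate $\tau_p$ by $\frac2G\sum_g(2W_{gp}-1)y_{gp}(W_{gp})$. Let $\widehat\tau$ be the average of the $P$ stratum estimates, and report $\widehat\tau\pm(z\sqrt{\widehat v}+\eta_P)/\sqrt P$.

**Coverage.** The pilot strata contribute $O_p(\sqrt{m/P})$ to $\sqrt P(\widehat\tau-\tau)$. Given the pilot data, the errors in the other strata are independent, centered, and bounded by $2P^{1/12}$ for large $P$. When $F_P\in\mathcal C$, their variances sum to at most $P\widehat v$. Moreover, $\widehat v\le\max_\xi v_{\psi_1}(\xi)$. Lemma A.3 provides $\eta_P\to0$ and the coverage claim.

**Length.** Let $F_P\to F$, and fix $j$. When $F_P\in\mathcal C$, every $Q\in\mathcal C$ satisfies

$$\rho(Q^w,F^w)\le2m^{-1/4}+\rho(F_P^w,F^w)\to0 .$$

The distributions on $\Xi$ form a compact set, and every limit of such $Q$ has $Q^w=F^w$ for all $w$. Since $v_{\psi_j}$ is continuous, (1) gives

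$$\widehat v\le\mathbb V_F(\psi_j)-\mathcal H(F)+o_p(1).$$

As $\widehat v$ is bounded, $L(F)\le\mathbb V_F(\psi_j)-\mathcal H(F)$. Finally, $\mathbb V_F(\psi)=\int v_\psi\,dF+\mathbb V_F(\delta)$, so $\inf_j\mathbb V_F(\psi_j)=\mathcal E(F)$ by density. For Theorem 1.1, equality follows from Point 1. **QED.**

## D. Proof of Points 3 and 4 of Theorem 1.2

Let the covariates be constant. Let $b$ be uniform on the vectors of $\{0,1\}^G$ with an even sum. Any $G-1$ of its coordinates are independent fair bits.

**Point 3.** The weak inequality and the "only if" part follow from the definitions. Now take $w^0\notin A$. Let $c$ be uniform on $\{0,1\}^G$ and independent of $b$. Define $F$ by $y_g(w_g^0)=b_g$ and $y_g(1-w_g^0)=c_g$.

For $w\ne w^0$, the outcomes revealed by $w$ are uniform on $\{0,1\}^G$. The same is true if $y(1)=y(0)$ is uniform on $\{0,1\}^G$, in which case $\delta=0$. Hence, $\mathcal H_A(F)=0$.

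Suppose $Q^w=F^w$ for all $w$. Under $Q$, the outcomes revealed by $w^0$ have an even sum, and the other $G$ outcomes have an odd sum with probability $1/2$. Then $G\delta$ is an integer that is odd with probability $1/2$. It is not constant, so $\mathcal H(F)>0$. **QED.**

**Point 4.** Define $F$ by $y_g(0)=b_g$ and $y_g(1)=1-b_g$. For $w\in A$, the revealed outcomes are uniform on the binary vectors whose sum has the parity of $G/2$. The same is true if $y(1)=y(0)$ is uniform on those vectors, so $\mathcal H_A(F)=0$. The bound in Point 1 is therefore $\mathcal E_\pi(F)\ge\mathbb V_F(\delta)>0$.

Suppose $Q^w=F^w$ for all $w$. Under $Q$, outcomes are binary. Their sum is even if no unit is treated, and odd if only unit $g$ is treated. Hence, $y_g(1)=1-y_g(0)$ almost surely for every $g$. On such types, the rule

$$\psi=\frac2G\sum_g(2W_g-1)\Big(y_g(W_g)-\frac12\Big),\qquad W\sim\pi,$$

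equals $\delta$ for every $W$. It is unbiased on all of $\Xi$, because each unit is treated with probability $1/2$. By (1), $\mathcal E_\pi(F)-\mathcal H(F)=0$. **QED.**

## E. Proofs of Lemma 1.3 and Corollary 1.4

**Point 1 of Lemma 1.3.** Draw independent fair signs $Z_p$ for all $P$ pairs. If pair $p$ is randomized as usual, its treated-minus-control difference is $\tau_p+Z_pa_p$. Let $\overline{a^2}=\frac1P\sum_pa_p^2$ and $S_\tau^2=\frac1{P-1}\sum_p(\tau_p-\tau)^2$. The $P'$ pairs are a simple random sample, so $\mathbb E\widehat\tau=\tau$ and

$$\mathbb V(\widehat\tau)=\frac{\overline{a^2}+(1-q)S_\tau^2}{P'},\qquad \mathbb E\widehat s^2=\overline{a^2}+S_\tau^2 .$$

Moreover, as $\Delta_p(1)-\Delta_p(0)=\tau_{1p}-\tau_{2p}$,

$$\mathbb E\widehat d^2=\frac1{2P}\sum_p[\Delta_p(1)^2+\Delta_p(0)^2]=\overline{a^2}+\frac1{4P}\sum_p(\tau_{1p}-\tau_{2p})^2 .$$

Substituting in the definition of $\widehat{\mathbb V}$ gives the result. **QED.**

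**Point 2 of Lemma 1.3.** Given the signs, $\widehat\tau$ is the mean of a simple random sample that omits $2m$ of $P$ bounded numbers. Hence,

$$\sqrt P(\widehat\tau-\tau)=P^{-1/2}\sum_pZ_pa_p+O_p\big(\sqrt{m/P}\big).$$

By Chebyshev's inequality, $\widehat d^2$ and $\widehat s^2$ are within $o_p(1)$ of their expectations, uniformly over populations. Therefore, $P\widetilde{\mathbb V}$ is bounded, and

$$P\widetilde{\mathbb V}=\min(\mathbb E\widehat d^2,\mathbb E\widehat s^2)+o_p(1)\ge\overline{a^2}-o_p(1).$$

Lemma A.3 gives validity, and the limits of the two expectations give $L(F)$. The same argument with $m=0$ and $\widehat s^2$ alone covers the pair-clustered interval. **QED.**

**Point 1 of Corollary 1.4.** Lemma 1.3 gives $L(F)=2\mathbb E\sigma^2(\theta)$, so $\mathcal V(F)\le2\mathbb E\sigma^2(\theta)$ by Theorem 1.1. The converse is a sequential version of the Godambe and Joshi (1965) bound.

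Fix a rule $\psi$ and a value of $\theta$ with $\sigma^2(\theta)>0$. Let $\varepsilon$ denote an outcome minus its mean given $\theta$ and its treatment. For $|t|<1$, draw all four potential outcomes independently. Multiply the conditional distribution of treated outcomes by $1+t\varepsilon$, and that of control outcomes by $1-t\varepsilon$.

At $t=0$, the data have the same distribution as under $F$ given $\theta$, by Lemma A.1. Their likelihood ratio at $t$ is $\prod_g[1+t(2W_g-1)\varepsilon_g]$. Unbiasedness gives $\mathbb E_t\psi=\tau(\theta)+2t\sigma^2(\theta)$. Differentiating at $t=0$,

$$\mathbb E\Big[\psi\sum_g(2W_g-1)\varepsilon_g\ \Big|\ \theta\Big]=2\sigma^2(\theta).$$

Taken in the order of assignment, the two terms of the sum are martingale differences with variance $\sigma^2(\theta)$. By the Cauchy–Schwarz inequality, $\mathbb V(\psi\mid\theta)\ge2\sigma^2(\theta)$. Therefore,

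$$\mathbb V_F(\psi)\ge2\mathbb E\sigma^2(\theta)+\mathbb V_F(\delta)\ge2\mathbb E\sigma^2(\theta)+\mathcal H(F).$$

**QED.**

**Point 2 of Corollary 1.4.** Let $D_{10}=y_1(1)-y_2(0)$ and $D_{01}=y_2(1)-y_1(0)$. Take a rule using the paired design, and let $\psi_{10}$ and $\psi_{01}$ be its means given the type and each pattern. Unbiasedness gives

$$\psi_{10}-D_{10}=D_{01}-\psi_{01}\quad\text{on }\Xi .$$

The two sides depend on disjoint coordinates, so both are constant. As $D_{10}$ and $D_{01}$ have the same distribution under $F$,

$$\mathcal E_\pi(F)\ge\mathbb V_F(D_{10})=2\mathbb E\sigma^2(\theta)+\mathbb V[\tau(\theta)].$$

That distribution is symmetric. Hence, the outcomes revealed by the two patterns can be coupled so that $D_{10}+D_{01}=2\delta$ is constant, and $\mathcal H_A(F)=0$. Point 1 of Theorem 1.2 gives the bound. The bound equals $\mathbb E_F(a^2)+\mathbb V_F(\delta)$, the value of $L(F)$ for the pair-clustered interval. **QED.**

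## F. Proof of Theorem 3.1

**Lower bound.** Take a valid experiment with $L(\mu)<\ell^2$. There are a window length $r$ and a neighborhood $\mathcal N$ of $\mu_r$ such that, for large $n$, $\sqrt n\,\mathbb E|CI|\le2z\ell$ whenever the distribution of $r$-windows lies in $\mathcal N$. Otherwise, a diagonal argument would give populations converging to $\mu$ that contradict $L(\mu)<\ell^2$.

Restricted to $n=GP$, this is a valid experiment for $P$ strata of $G$ units laid end to end. Let $F_P\to\mu_G$. By stationarity, the distribution of the $r$-windows lying inside a stratum converges to $\mu_r$. The other windows make up a share of at most $r/G$. For all large $G$, the distribution of $r$-windows is therefore eventually in $\mathcal N$, and $\sqrt P\,\mathbb E|CI|\le2z\ell/\sqrt G$. By Theorem 1.1, $G\,\mathcal V(\mu_G)\le\ell^2$. Hence,

$$L(\mu)\ge\limsup_{G\to\infty}G\,\mathcal V(\mu_G).$$

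**Upper bound.** Fix $G$, and cut the sequence into segments of $\lceil\sqrt n\rceil$ units. In each segment, skip an independent uniform number of units in $\{0,\dots,G-1\}$, then form as many consecutive strata of $G$ units as fit. Run the experiment of Appendix C on the resulting $P$ strata, and let $CI_0$ be its interval.

There are $O(\sqrt n)$ units left. Assign them by fair coins, and let $\widehat T$ be the Horvitz–Thompson estimate of their total effect. Its error is $O_p(n^{1/4})$, uniformly over populations. Therefore,

$$CI=\frac1n\Big(GP\cdot CI_0+\widehat T+[-n^{3/8},n^{3/8}]\Big)$$

is valid.

Each $G$-window inside a segment becomes a stratum with probability $1/G$, and segments are cut independently. Along populations converging to $\mu$, $F_P$ thus converges to $\mu_G$ in probability. Since $\sqrt P|CI_0|$ is bounded, (3) applied to $CI_0$ at $\mu_G$ gives $L(\mu)\le G\,\mathcal V(\mu_G)$.

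The two bounds give

$$\limsup_{G\to\infty}G\,\mathcal V(\mu_G)\le\inf_{\text{valid experiments}}L(\mu)\le\inf_GG\,\mathcal V(\mu_G),$$

which proves the result. **QED.**
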